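\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{{\bf Remark}.}{\hfill$\blacksquare$}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\zj}{\emptyset'}
\newcommand{\twome}{2^{\omega}}
\newcommand{\leqT}{\leq_T}
\newcommand{\geqT}{\geq_T}
\newcommand{\restr}{\upharpoonright}

\title{Width, deficiency and randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree computed by a Turing incomplete random real must contain strings whose deficiency grows with the width of the tree. We determine the computable functions $g$ for which the deficiency can stay below $k-g(k)$ at width $2^k$: they are exactly those for which $g-K$ does not tend to infinity. This answers a question of Barmpalias and Zhang in the negative. We also show that the exact threshold for the size of incompressible arrays is linear.
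\end{abstract}

\section{Introduction}

A Martin-L\"of random real supplies one infinite path of incompressible strings. Barmpalias and Zhang \cite{BZ} showed that it cannot supply a pruned incompressible tree with infinitely many paths, unless it computes the halting problem. They also estimated the price of branching. For an incomplete random oracle, keeping $2^k$ branches alive costs about $k$ bits of deficiency: an unbounded part of this can be saved, while a saving of $2\log k$ bits is impossible. They asked whether a saving of $K(k)$ bits, where $K$ is prefix-free complexity, is impossible as well.

In this paper we find
\begin{itemize}
\item the savings that every random real achieves
\item the savings that only some of the incomplete random reals achieve
\item the savings that force a random real to compute the halting problem.
\end{itemize}
The saving $K(k)$ turns out to be of the second kind. The idea behind our constructions is to choose at random the \emph{width} of the tree at each level, in addition to its strings. A compressor that cannot predict the width must divide its resources among all the possible widths.

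\subsection{Our contribution}\label{sec:contrib}

\emph{Random} means Martin-L\"of random for the uniform measure $\mu$, and $z$ is \emph{incomplete} if $z\not\geqT\zj$. The \emph{deficiency} of a string is $\ds(\sigma):=|\sigma|-K(\sigma)$. For a set $D$ of strings we write $\ds(D):=\sup_{\sigma\in D}\ds(\sigma)$, call $D$ \emph{incompressible} if $\ds(D)<\infty$, and let $D_n$ be the set of strings of length $n$ in $D$.

Throughout, a \emph{tree} is a prefix-closed set $T$ of binary strings which is pruned (it has no deadends) and proper ($|T_n|$ is unbounded). It is \emph{perfect} if it has no isolated paths, and \emph{null} if its paths form a null set. A \emph{profile} is an unbounded sequence $w$ with $w_0=0$ and $w_{n+1}-w_n\in\{0,1\}$. The \emph{profile of $T$} is
\[
w_n:=\lfloor\log |T_n|\rfloor ,
\]
so $T$ is null iff $n-w_n\to\infty$. Given $g:\Nat\to\Nat$, we say that $T$ \emph{has gap $g$} if
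\[
\ds(T_n)\leq w_n-g(w_n)+O(1),
\qquad\text{and we let}\qquad
\Omega_g:=\sum_k 2^{-g(k)} .
\]
The incompressible trees are those with gap $g(k)=k$. By \cite[Theorems 1.3, 1.6 and 4.5]{BZ}, no incomplete random computes a tree with gap $g$ if $g$ is a computable order (nondecreasing and unbounded) and $\Omega_g$ is a computable real. Our main theorem deals with every computable $g$. It involves Oberwolfach randomness \cite{BGKNT}, a notion slightly stronger than being random and incomplete, which we recall in \S\ref{sec:middle}.

\begin{thm}\label{thm:main}
Let $g:\Nat\to\Nat$ be computable.
\begin{enumerate}[(i)]
\item If $\Omega_g=\infty$, every random real computes a perfect tree with gap $g$.
\item If $\Omega_g$ is finite and random, some incomplete random real computes a perfect tree with gap $g$, but no Oberwolfach random real computes a tree with gap $g$. Moreover, for random $y$ the class
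\[
\{x : x\oplus y\text{ computes a tree with gap }g\}
\]
has measure $0$ if $y$ is Oberwolfach random, and measure $1$ otherwise.
\item If $\Omega_g$ is finite and not random, a random real $z$ computes a tree with gap $g$ iff $z\geqT\zj$.
\end{enumerate}
\end{thm}

By Bienvenu and Downey \cite[Lemma 2.1 and Theorem 2.5]{BD}, the three cases occur exactly when $\liminf_k\,(g(k)-K(k))$ is $-\infty$, finite and $+\infty$, respectively. So for computable $g$:
\[
\text{every random that computes a tree with gap $g$ computes $\zj$}
\iff
\lim_k\,(g(k)-K(k))=\infty .
\]
For example, gap $\log k$ is available to every random real, so the coefficient $2$ in the bound $2\log k$ of \cite{BZ} cannot be lowered to $1$.

The question in \cite{BZ} is whether incomplete randoms fail to compute trees with $\ds(T_n)\leq\log|T_n|-K(\log|T_n|)$. At any fixed level this inequality depends on the universal machine, so we read it for all large $n$. The following counterexample works for every universal machine.

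\begin{thm}\label{thm:question}
Some incomplete random real computes a perfect null tree $T$ with $|T_n|=2^{w_n}$ and
\[
\lim_n\big(w_n-K(w_n)-\ds(T_n)\big)=\infty .
\]
\end{thm}

Such examples are rare. A real is \emph{uniformly almost everywhere dominating} \cite{DS} if it computes a function which, for almost all $x$, dominates every total $x$-computable function. A class is \emph{negligible} if the oracles that compute a member of it form a null set.

\begin{thm}\label{thm:K}
If an incomplete random real $z$ computes a null tree $T$ with gap $K$, then $z$ is uniformly almost everywhere dominating and $T\not\leqT\zj$. In particular, the null trees with gap $K$ form a negligible class.
\end{thm}

So for null trees the answer to the question is positive among the randoms that are not high, and among those below $\zj$. The word `null' cannot be dropped, because the full binary tree has gap $K$.

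Behind Theorem \ref{thm:main} is an exact criterion relating size and deficiency.

\begin{thm}\label{thm:series}
Let $b:\Nat\to\Int$.
\begin{enumerate}[(i)]
\item If an incomplete random real computes $b$ and a set $D$ with $\ds(D_n)\leq b_n+O(1)$, then
\[
\sum_n |D_n|\cdot 2^{-b_n-K(n,b_n)}<\infty .
\]
\item If $w$ is a profile with $\sum_n 2^{w_n-b_n-K(n,b_n)}<\infty$ and $x$ is random relative to $w\oplus b$, then $x\oplus w$ computes a perfect tree $T$ with $|T_n|=2^{w_n}$ and $b_n-\ds(T_n)\to\infty$.
\end{enumerate}
\end{thm}

The same method settles the case of arrays. Say that $D$ is \emph{$g$-fat} if $\max_{i\leq n}|D_i|\geq g(n)$ for all large $n$. By \cite[Theorems 1.1 and 1.2]{BZ}, incomplete randoms compute $g$-fat incompressible sets when $g(n)=n/(\log n)^2$, and do not when $g$ is a computable order with $g(n)/n\to\infty$.

\begin{thm}\label{thm:fat}
Let $g$ be a computable order. If $g(n)=O(n)$, every random real computes a $g$-fat incompressible set. Otherwise no incomplete random real does.
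\end{thm}

\subsection{Relevant literature}

Bienvenu and Porter \cite{BP} showed that incomplete randoms compute no incompressible tree whose width is bounded below by a computable order. Trees without such a bound were treated in \cite{HJS,BW} under stronger randomness assumptions, and in \cite{BZ} for all incomplete randoms.

The closest work is \cite{BZ}, from which we take several ideas. The compression strategy in Theorem \ref{thm:series}(i) is that of their Lemma 4.2. Our trees are obtained by freeing some of the bits of a real, as in their Proposition 4.1 and in the study of indifferent sets \cite{FMN}. The random choice of levels in Theorem \ref{thm:fat} comes from their Theorem 2.1, and the use of an enumeration of $\zj$ to time the compressions comes from their Theorem 3.2. For orders $g$, the `only if' part of Theorem \ref{thm:main}(iii) is stated without proof after their Theorem 4.5. We prove it for all computable $g$, and clauses (i) and (ii) show that it is optimal.

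Related bounds for a single finite set are given by the outlier theorems of Epstein \cite{Ep,Ep2}, which build on Epstein and Levin \cite{EL}. These produce an element of deficiency about $k$ in a set of size $2^k$, with error terms that include $K(k)$ and the information that the set has about $\zj$. We use their technique of random hitting sets in Lemma \ref{lem:cond}.

Theorem \ref{thm:main}(ii) relies on the solution of the covering problem by Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT} and Day and Miller \cite{DM}. The domination in Theorem \ref{thm:K} parallels the result of \cite{BGKNT} that randoms which are not Oberwolfach random are LR-hard.

\section{Size and deficiency of arrays}

We prove Theorems \ref{thm:series} and \ref{thm:fat}. Here and later we use Solovay tests, van Lambalgen's theorem and the following standard facts \cite{DH}.
\begin{itemize}
\item \emph{Coding theorem.} If $\nu(a\mid k)\geq 0$ is lower semicomputable and $\sup_k\sum_a\nu(a\mid k)<\infty$, then $K(a\mid k)\leq-\log\nu(a\mid k)+O(1)$. The same holds without the condition $k$.
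\item \emph{Sacks' theorem.} If $A\not\leqT y$ then $A\not\leqT x\oplus y$ for almost all $x$.
\end{itemize}
A \emph{difference test} consists of a $\Pi^0_1$ class $P$ and uniformly $\Sigma^0_1$ classes $U_i$ with $\mu(P\cap U_i)\leq 2^{-i}$. Franklin and Ng \cite{FN} showed that
\begin{equation}\label{eq:FN}
\text{for every difference test, $P\cap\textstyle\bigcap_i U_i$ contains no incomplete random real.}
\end{equation}
Let $\theta:\twome\to[0,\infty]$ be lower semicomputable with $\int_P\theta\,d\mu\leq C$ for some integer $C>0$. By Markov's inequality, $P$ and the sets $\{x:\theta(x)>C2^i\}$ form a difference test. So $\theta$ is finite on the incomplete randoms in $P$. If $P=\twome$ this is a Martin-L\"of test, and $\theta$ is finite on all randoms.

\begin{proof}[Proof of Theorem \ref{thm:series}(i)]
Let $z$ be the given incomplete random. Fix sets $E^x\subseteq 2^{<\omega}\times\Int$, uniformly c.e.\ in $x$, with
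\[
E^z=\{(\sigma,b_{|\sigma|}):\sigma\in D\}.
\]
For a pair $e=(\sigma,p)$ let $U_e:=\{x:e\in E^x\}$, with increasing clopen approximations $U_e[s]$. Uniformly in $j\in\Nat$ we enumerate a set $H^j$ of pairs.

{\bf Construction.} At stage $s$ let $P_s$ be the complement of the union of the $U_e[s]$ over the pairs $e$ that are already in $H^j$. Among the first $s$ pairs $e=(\sigma,p)$ find the least with
\begin{equation}\label{eq:act}
\mu(P_s\cap U_e[s])>4^j\cdot 2^{p-|\sigma|}
\end{equation}
and, if there is one, put it into $H^j$.

{\bf Verification.} The sets $P_s\cap U_e[s]$ that cause an enumeration are pairwise disjoint, so $\sum_{(\sigma,p)\in H^j}2^{p-|\sigma|}\leq 4^{-j}$. Hence
\[
\nu(\sigma):=\sum_j\ \sum_{p\,:\,(\sigma,p)\in H^j}2^{j+p-|\sigma|}
\]
has sum at most $2$. By the coding theorem $\ds(\sigma)\geq p+j-O(1)$ for $(\sigma,p)\in H^j$, with a constant that is independent of $j$. So we may fix $j$ with $H^j\cap E^z=\emptyset$. Then $z$ belongs to the $\Pi^0_1$ class $P:=\twome-\bigcup_{e\in H^j}U_e$.

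Every pair $e=(\sigma,p)$ satisfies $\mu(P\cap U_e)\leq 4^j2^{p-|\sigma|}$. Otherwise \eqref{eq:act} would hold for all large $s$, so $e$ would enter $H^j$ and $P\cap U_e$ would be empty. Therefore the lower semicomputable function
\[
\theta(x):=\sum_{(\sigma,p)\in E^x}2^{-p-K(|\sigma|,p)}
\qquad\text{has}\qquad
\int_P\theta\,d\mu\leq 4^j\sum_{n,p}2^{-K(n,p)}\leq 4^j .
\]
So $\theta(z)$, which is the sum in the statement, is finite.
\end{proof}

Given a real $x$ and a profile $w$, let
\[
S(x,w):=\{\sigma:\ \sigma(i)=x(i)\text{ for all $i<|\sigma|$ with }w_{i+1}=w_i\}.
\]
This is a perfect tree, computable from $x\oplus w$, whose $n$th level $S_n(x,w)$ has $2^{w_n}$ strings.

\begin{lem}\label{lem:shatter}
There is a constant $C$ such that for all profiles $w$, all $n$ and all $p\in\Int$,
\[
\mu\{x:\ds(S_n(x,w))>p\}\leq C\cdot 2^{w_n-p-K(n,p)} .
\]
\end{lem}
\begin{proof}
Let $B(n,p)$ be the number of strings of length $n$ with deficiency greater than $p$. It is lower semicomputable, and
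\[
\sum_{n,p}2^{p-n}B(n,p)=\sum_\sigma 2^{-|\sigma|}\sum_{p<\ds(\sigma)}2^p=\sum_\sigma 2^{-K(\sigma)}\leq 1 .
\]
By the coding theorem $B(n,p)\leq C\cdot 2^{n-p-K(n,p)}$. Each string of length $n$ belongs to $S(x,w)$ with probability $2^{w_n-n}$, so the union bound gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(ii)]
For each fixed $c$ we have $K(n,b_n-c)=K(n,b_n)+O(1)$. So by Lemma \ref{lem:shatter} the classes $\{x':\ds(S_n(x',w))>b_n-c\}$ form a Solovay test relative to $w\oplus b$. Since $x$ passes each of these tests, $T:=S(x,w)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
Suppose that $c\in\Nat$ and $g(n)\leq 2^{c-2}n$ for all large $n$. Consider the computable profile $w_n:=\min\{n,\lfloor\log(n+1)\rfloor+c\}$. Given an oracle $x\oplus y$, use $j$ bits of $y$ to choose $\ell_j$ uniformly in $I_j:=[2^j,2^{j+1})$, and let
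\[
D:=\bigcup_j S_{\ell_j}(x,w).
\]
For large $j$ and $n\in I_{j+1}$ we have $\ell_j\leq n$ and $|D_{\ell_j}|\geq 2^{j+c}\geq g(n)$, so $D$ is $g$-fat. By Lemma \ref{lem:shatter} the $\Sigma^0_1$ event $\ds(D_{\ell_j})>0$ has probability at most
\[
\sum_{n\in I_j}2^{-j}\cdot C\cdot 2^{w_n-K(n,0)}\leq C\cdot 2^{c+1}\sum_{n\in I_j}2^{-K(n,0)} .
\]
These events form a Solovay test, so $D$ is incompressible whenever $x\oplus y$ is random.

Now suppose that $g(n)\neq O(n)$, and let $D$ be an incompressible set computed by an incomplete random. Theorem \ref{thm:series}(i) with $b=0$ gives $|D_i|=O(2^{K(i)})$. Take a computable increasing sequence $(n_j)$ with $g(n_j)\geq 4^j(n_j+1)$. For each $j$, give weight $2^{-j}/(n_j+1)$ to every $i\leq n_j$. By the coding theorem $2^{K(i)}=O(2^j(n_j+1))$ for $i\leq n_j$. So $\max_{i\leq n_j}|D_i|=O(2^{-j}g(n_j))$, and $D$ is not $g$-fat.
\end{proof}

\begin{rem}
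The fat set above is a union of levels of a perfect tree. So every random real computes a perfect tree $T$ of linear width with $\liminf_n\ds(T_n)<\infty$. The corresponding tree in \cite[Theorem 3.4]{BZ} is $2^{\sqrt{\log n}}$-fat.
\end{rem}

\section{Trees with a computable gap}

In this section we prove Theorems \ref{thm:main} and \ref{thm:question}. Fix a computable $g:\Nat\to\Nat$.

Suppose that an incomplete random computes a tree with gap $g$ and profile $w$. We may apply Theorem \ref{thm:series}(i) with $b_n:=w_n-g(w_n)$. Since $K(n,b_n)\leq K(n,w_n)+O(1)$, we get $\sum_n 2^{g(w_n)-K(n,w_n)}<\infty$, and so
\begin{equation}\label{eq:key}
\lim_n\big(K(n,w_n)-g(w_n)\big)=\infty .
\end{equation}
Our negative results follow from \eqref{eq:key}. For the positive ones we generate profiles whose values are hard to predict.

\subsection{Trees of random width}

Let $r(k)$ be the number of $i<k$ with $i-g(i)=k-g(k)$, and define
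\[
a_k:=2^{-g(k)-r(k)},\qquad \beta_k:=\sum_{i<k}a_i,\qquad \beta:=\sum_i a_i .
\]
The purpose of the correction $r(k)$ is that for each $p\in\Int$,
\begin{equation}\label{eq:fibre}
\sum_{k\,:\,k-g(k)=p}a_k\cdot 2^{g(k)}\leq 2 .
\end{equation}

\begin{lem}\label{lem:beta}
If $\Omega_g=\infty$ then $\beta=\infty$. If $\Omega_g$ is finite and random, so is $\beta$.
\end{lem}
\begin{proof}
Suppose that $r(k)=0$ and let $F:=\{i:i-g(i)=k-g(k)\}$. Each $i\in F$ has $i\geq k$ and $g(i)=g(k)+i-k$, so
\[
2a_k=\sum_{i\in F}2^{-g(i)}+\sum_{i>k,\ i\notin F}2^{-g(k)-(i-k)} .
\]
Sum this over all $k$ with $r(k)=0$, and add $2a_k$ for the remaining $k$. We get $2\beta=\Omega_g+\eta$, where $\eta$ is the sum of a computable series of nonnegative rationals. This gives the first claim. The second follows because $\beta\leq\Omega_g$, and the sum of a random left-c.e.\ real and a left-c.e.\ real is random \cite[Chapter 9]{DH}.
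\end{proof}

\begin{lem}\label{lem:spread}
Let $y\mapsto(v_n(y))_{n\in\Nat}$ be a Turing functional and $C$ a constant such that
\begin{equation}\label{eq:spread}
\mu\{y:v_n(y)\downarrow=k\}\leq C a_k\qquad\text{for all }n,k .
\end{equation}
Suppose that $x\oplus y$ is random and that $(v_n(y))$ is total and unbounded, with increments in $\{0,1\}$. Then $x\oplus y$ computes a perfect null tree $T$ with
\begin{equation}\label{eq:strict}
|T_n|=2^{w_n}\qquad\text{and}\qquad \lim_n\big(w_n-g(w_n)-\ds(T_n)\big)=\infty .
\end{equation}
\end{lem}
\begin{proof}
Replacing $v_n$ with $v_{\lfloor n/2\rfloor}$ preserves the hypotheses, so we may assume that $n-v_n(y)\to\infty$. The function
\[
\theta(y'):=\sum_{n,k\,:\,v_n(y')\downarrow=k}2^{g(k)-K(n,k-g(k))}
\]
is lower semicomputable. By \eqref{eq:spread} and \eqref{eq:fibre},
\[
\int\theta\,d\mu\leq C\sum_{n,k}a_k\cdot 2^{g(k)-K(n,k-g(k))}\leq 2C\sum_{n,p}2^{-K(n,p)}\leq 2C .
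\]
Since $y$ is random, $\theta(y)<\infty$. Now $w_n:=\min\{n,v_n(y)\}$ is a $y$-computable profile which equals $v_n(y)$ for large $n$. So for $b_n:=w_n-g(w_n)$ the series in Theorem \ref{thm:series}(ii) converges. As $x$ is random relative to $y$, that theorem gives a perfect tree with \eqref{eq:strict}. It is null because $n-w_n\to\infty$.
\end{proof}

To obtain \eqref{eq:spread} we move a random point slowly through the intervals $(\beta_k,\beta_{k+1})$, keeping its density bounded at all times. This is easy when the intervals fill a half-line.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:beta} we have $\beta=\infty$. For each $s\in\Nat$ divide $[s,s+1]$ effectively into equal steps of length at most $\min\{a_k:\beta_k\leq s+2\}$, and let $0=t_0<t_1<\cdots$ be the division points. Viewing $u\in\twome$ as a point of $[0,1]$, let $v_n(u)$ be the $k$ with
\[
\beta_k<t_n+u<\beta_{k+1} .
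\]
Then \eqref{eq:spread} holds with $C=1$. If $u$ is irrational, $(v_n(u))$ is total, nondecreasing and unbounded. Its increments are at most $1$, since no step is long enough to pass over a whole interval $[\beta_k,\beta_{k+1}]$. So Lemma \ref{lem:spread} applies to every random real $x\oplus u$.
\end{proof}

\subsection{Gaps with a random sum}\label{sec:middle}

A \emph{left-c.e.\ bounded test} is a nested sequence of uniformly $\Sigma^0_1$ classes $U_i$ with $\mu(U_i)\leq\gamma-\gamma_i$, where $(\gamma_i)$ is a computable nondecreasing sequence of rationals with finite limit $\gamma$. A real is \emph{Oberwolfach random} iff it lies outside $\bigcap_i U_i$ for every such test \cite{BGKNT}. A set $A$ is \emph{$K$-trivial} if $K(A\restr n)\leq K(n)+O(1)$. We need four known results.
\begin{enumerate}[(a)]
\item A random real computes all $K$-trivial sets iff it is not Oberwolfach random \cite{BGKNT}.
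\item Some incomplete random real computes all $K$-trivial sets \cite{DM}.
\item If $\beta$ is finite and random and $(\gamma_i)$ is as above, there are a constant $C$ and a computable increasing $\varphi$ with $\gamma-\gamma_{\varphi(k)}\leq C(\beta-\beta_k)$ for all $k$. This is the Ku\v{c}era--Slaman theorem \cite{KS}.
\item $K$-trivial sets obey all additive cost functions \cite{Nies}. In particular, if $\Omega_g<\infty$, each $K$-trivial $A$ has a computable approximation $(A_s)$ such that the sum of $2^{-g(k)}$, over the pairs $(s,k)$ with $0<k\leq s$ and $A_s\restr k\neq A_{s-1}\restr k$, is finite.
\end{enumerate}

When $\beta<\infty$, a point with bounded density can converge to $\beta$ only on a null set of oracles. We show that this null set can include all the reals that fail a given left-c.e.\ bounded test.

\begin{prop}\label{prop:OW}
Suppose that $\Omega_g$ is finite and random, $y$ is random but not Oberwolfach random, and $x\oplus u$ is random relative to $y$. Then $x\oplus u\oplus y$ computes a perfect null tree with \eqref{eq:strict}.
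\end{prop}
\begin{proof}
By Lemma \ref{lem:beta} and (c) there are nested uniformly $\Sigma^0_1$ classes $V_k$ and an integer $C$ with
\[
V_0=\twome,\qquad y\in\bigcap_k V_k,\qquad \mu(V_k)\leq C(\beta-\beta_k).
\]
Fix clopen approximations $V_k[s]$ that are increasing in $s$ and decreasing in $k$, with $V_0[s]=\twome$. Since $\beta-\beta_k>0$, we can compute an increasing sequence $N(s)>s$ such that $\tau_s:=\beta_{N(s)}$ satisfies
\begin{equation}\label{eq:top}
\mu(V_k[s])\leq 2C(\tau_s-\beta_k)\qquad\text{for all }k\leq s .
\end{equation}

{\bf Construction.} For an oracle $y'$ let $q_s(y'):=\beta_k$, where $k\leq s$ is largest with $y'\in V_k[s]$. Extend $\tau_s$ and $q_s$ to real indices $t\geq 0$ by linear interpolation. For $u'\in[0,1]$ define
\[
\xi_t(u',y'):=\frac{1-u'}{2}\cdot\tau_t+\frac{1+u'}{2}\cdot q_t(y') .
\]
Divide each $[s,s+1]$ effectively into equal steps of length at most $\min\{a_k:k<N(s+1)\}/\tau_{s+1}$, and let $0=t_0<t_1<\cdots$ be the division points. Let $v_n(u'\oplus y')$ be the $k$ with
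\[
\beta_k<\xi_{t_n}(u',y')<\beta_{k+1}.
\]

{\bf Verification.} We first prove \eqref{eq:spread}. Let $\Delta_t:=\tau_t-q_t$, which is positive. For $s\in\Nat$ and $\delta>0$ the class $\{y':\Delta_s(y')\leq\delta\}$ is either empty or equal to $V_k[s]$, where $k\leq s$ is least with $\tau_s-\beta_k\leq\delta$. By \eqref{eq:top} its measure is at most $2C\delta$. For $t\in[s,s+1]$ we have $\Delta_t\geq\min\{\Delta_s,\Delta_{s+1}\}$, so
\[
\mu\{y':\Delta_t(y')\leq\delta\}\leq 4C\delta\qquad\text{for all }t\geq 0 .
\]
For fixed $y'$ and uniform $u'$, the difference $\tau_t-\xi_t=(1+u')\Delta_t/2$ is uniform on $[\Delta_t/2,\Delta_t]$. So when $y'$ is also chosen at random, the density of $\tau_t-\xi_t$ at $\delta>0$ is
\[
\int_{\{\delta\leq\Delta_t\leq 2\delta\}}\frac{2}{\Delta_t}\,d\mu\ \leq\ \frac{2}{\delta}\cdot 8C\delta=16C .
\]
Hence $\xi_t$ falls in $(\beta_k,\beta_{k+1})$ with probability at most $16Ca_k$, which gives \eqref{eq:spread}.

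Now consider the given $u$ and $y$. For rational $t$ the numbers $\tau_t$ and $\Delta_t(y)>0$ are rational, while $u$ is not. So $\xi_t(u,y)$ is an irrational point of $(0,\beta)$, and $v_n(u\oplus y)$ is defined for all $n$. Both $\tau_t$ and $q_t(y)$ are nondecreasing with limit $\beta$, the latter because $y\in\bigcap_kV_k$. So $(v_n(u\oplus y))$ is nondecreasing and unbounded.

On $[s,s+1]$ the function $\xi_t$ is affine in $t$ with values in $[0,\tau_{s+1})$, so its slope is at most $\tau_{s+1}$. In one step it therefore grows by at most $\min\{a_k:k<N(s+1)\}$, and it cannot pass over a whole interval $[\beta_k,\beta_{k+1}]$. So the increments of $(v_n(u\oplus y))$ are at most $1$. Finally $x\oplus(u\oplus y)$ is random by van Lambalgen's theorem, and Lemma \ref{lem:spread} applies.
\end{proof}

The failure of Oberwolfach randomness is necessary, by (a) and the following.

\begin{prop}\label{prop:Ktriv}
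If $\Omega_g<\infty$ and a random real $z$ computes a tree with gap $g$, then $z$ computes every $K$-trivial set.
\end{prop}
\begin{proof}
Let $A$ be $K$-trivial and $(A_s)$ as in (d). As $A\leqT\zj$, we may assume that $z$ is incomplete, so the profile $w$ of the tree satisfies \eqref{eq:key}. By the coding theorem $K(s,k)\leq g(k)+O(1)$ for the pairs $(s,k)$ in (d). Since $w_s\leq s$, it follows that $A_s\restr w_s=A_{s-1}\restr w_s$ for all large $s$. As $w$ is nondecreasing, $A\restr w_s=A_s\restr w_s$ for all large $s$. So $A\leqT w\leqT z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By (a) and Proposition \ref{prop:Ktriv}, no Oberwolfach random computes a tree with gap $g$. Let $y$ be random. If $y$ is not Oberwolfach random, the class in the statement has measure $1$ by Proposition \ref{prop:OW}. Otherwise by (a) there is a $K$-trivial $A\not\leqT y$. For almost all $x$ the real $x\oplus y$ is random and does not compute $A$, so the class has measure $0$ by Proposition \ref{prop:Ktriv}.

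By (a) and (b) there is an incomplete random $y$ which is not Oberwolfach random. For almost all $x$ the real $x\oplus y$ is random and, by Sacks' theorem, incomplete. By Proposition \ref{prop:OW} almost all of these reals compute a perfect null tree with \eqref{eq:strict}, which has gap $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:question}]
Let $g(k)$ be the length of the $k$th program in a computable enumeration, without repetitions, of the domain of the universal prefix-free machine. Then $\Omega_g$ is Chaitin's $\Omega$, which is random, and $K(k)\leq g(k)+O(1)$ by the coding theorem. So the tree with \eqref{eq:strict} from the preceding proof is as required.
\end{proof}

\subsection{Gaps with a nonrandom sum}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Suppose, for a contradiction, that an incomplete random $z$ computes a tree with gap $g$. Its profile $w\leqT z$ satisfies \eqref{eq:key}. We show that $w\geqT\zj$.

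Let $\alpha_k:=\sum_{i<k}2^{-g(i)}$. As $\Omega_g$ is not random, it belongs to uniformly effectively open sets $W_j\subseteq\mathbb{R}$ of Lebesgue measure at most $4^{-j}$. Let $W_j[k]$ be the finite union of rational open intervals enumerated into $W_j$ by stage $k$, and let $(\zj_k)$ be a computable enumeration of $\zj$. Call $k$ \emph{$j$-good} if
\[
[\alpha_k,\alpha_{k+1}]\subseteq W_j[k]\qquad\text{and}\qquad \zj_{k+1}(j)=\zj_k(j).
\]
This is decidable. For each $j$ all large $k$ are $j$-good, and the sum of $2^{-g(k)}$ over the $j$-good $k$ is at most $4^{-j}$.

For $j$-good $k$ let $\psi_j(k)$ be the least $n\geq k$ such that $n+1$ is not $j$-good, if there is one. Give weight $2^{j-g(k)}$ to the pair $(\psi_j(k),k)$ whenever it is defined. The total weight over all $j,k$ is at most $2$, so
\[
\psi_j(k)=n\ \Longrightarrow\ K(n,k)\leq g(k)-j+O(1).
\]
By \eqref{eq:key} there is $j_0$ such that $\psi_j(w_n)=n$ fails for all $j\geq j_0$ and all $n$.

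Given $j\geq j_0$, use $w$ to find $s$ such that every number in $[w_s,s]$ is $j$-good. There is such an $s$ because $w_s\to\infty$. Suppose that some number above $s$ is not $j$-good, and let $n+1$ be the least. Then $w_s\leq w_n\leq n$, so every number in $[w_n,n]$ is $j$-good and $\psi_j(w_n)=n$, which is impossible. Hence all $k\geq s$ are $j$-good and $\zj(j)=\zj_s(j)$. So $w\geqT\zj$.

For the converse we show that $\zj$ computes a tree with gap $g$. Using $\zj$ find $0=n_0<n_1<\cdots$ with
\[
\sum_{n\geq n_k}2^{-K(n)}\leq 2^{-k-g(k)}\qquad\text{for }k\geq 1,
\]
and let $w_n:=k$ for $n\in[n_k,n_{k+1})$. The clopen sets
\[
B_k:=\{x:\ \ds(S_n(x,w))>k-g(k)\text{ for some }n\in[n_k,n_{k+1})\}
\]
are uniformly computable in $\zj$. By Lemma \ref{lem:shatter} and $K(n)\leq K(n,p)+O(1)$ we have $\mu(B_k)=O(2^{-k})$. So for large $m$ the closed set $Q:=\twome-\bigcup_{k\geq m}B_k$ has positive measure, and $\zj$ computes its measure inside each cylinder. Choosing bits so that this measure stays positive, $\zj$ computes some $x\in Q$. Then $S(x,w)\leqT\zj$ has gap $g$.
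\end{proof}

\section{Negligibility of trees with gap $K$}

We prove Theorem \ref{thm:K}. Theorem \ref{thm:series} does not apply here, since the oracle need not compute the bound $w_n-K(w_n)$. Instead we move the width into the condition. If $T$ has gap $K$, the inequality $K(\sigma)\leq K(k)+K(\sigma\mid k)+O(1)$ gives
\begin{equation}\label{eq:cond}
K(\sigma\mid w_n)\geq n-w_n-O(1)\qquad\text{for all $n$ and }\sigma\in T_n .
\end{equation}
This says that the terms of the following series are bounded. We show that they are summable.

\begin{lem}\label{lem:cond}
If an incomplete random real $z$ computes a null tree $T$ with gap $K$, then
\[
\sum_n\sum_{\sigma\in T_n}2^{n-w_n-K(\sigma\mid w_n)}<\infty .
\]
\end{lem}
\begin{proof}
To each pair $e=(\sigma,k)\in 2^{<\omega}\times\Nat$ assign the \emph{type} $k$, and the \emph{cost} and \emph{value}
\[
\kappa(e):=2^{k-|\sigma|},\qquad \rho(e):=\min\{1,\ 2^{-K(\sigma\mid k)}/\kappa(e)\}.
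\]
Let $\rho_s(e)\geq 0$ be computable nondecreasing rational approximations to $\rho(e)$. For each $k$,
\begin{equation}\label{eq:budget}
\sum_{e\text{ of type }k}\rho(e)\cdot\kappa(e)\leq 1 .
\end{equation}
Fix sets $E^x$ of pairs, uniformly c.e.\ in $x$, with $E^z=\{(\sigma,w_{|\sigma|}):\sigma\in T\}$. We arrange that the part $E^x_s$ enumerated by stage $s$ depends only on $x\restr s$ and contains only pairs with $|\sigma|,k<s$. By \eqref{eq:cond} it suffices to show that $\sum_{e\in E^z}\rho(e)<\infty$. Assuming otherwise, we build a difference test that captures $z$.

Fix $i\geq 1$ and let $\varepsilon:=4^{-i}$. Call $e$ \emph{cheap} if $\kappa(e)\leq\varepsilon$, and define
\[
h_s(x,k):=\min\Big\{1,\ \sum\{\rho_s(e):e\in E^x_s\text{ is cheap and of type }k\}\Big\}.
\]
Since $T$ is null, all but finitely many pairs in $E^z$ are cheap. Since $T$ is proper, $E^z$ has finitely many pairs of each type. So our assumption gives
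\begin{equation}\label{eq:diverge}
\lim_s\sum_{k\geq\ell}h_s(z,k)=\infty\qquad\text{for every }\ell .
\end{equation}

{\bf Claim.} Suppose that $W$ is clopen and $\sum_{k\geq\ell}h_s(x,k)\geq 4i/\varepsilon$ for all $x\in W$. Then we can effectively find a finite set $H$ of pairs with types in $[\ell,s)$ such that
\begin{itemize}
\item for each $k$, the pairs of type $k$ in $H$ have total cost at most $3\varepsilon$
\item $\mu\{x\in W:E^x_s\cap H=\emptyset\}\leq 2^{-i}\mu(W)$.
\end{itemize}
To prove the claim, select each cheap $e=(\sigma,k)$ with $|\sigma|<s$ and $\ell\leq k<s$ independently, with probability $\varepsilon\rho_s(e)$. Whenever the selected pairs of some type have total cost above $3\varepsilon$, discard all the pairs of that type. Let $H$ consist of the selected pairs that remain.

Fix $x\in W$ and $k\in[\ell,s)$, and list the cheap pairs of type $k$ in $E^x_s$. Some pair in the list is selected with probability at least $1-\exp(-\varepsilon h_s(x,k))\geq\varepsilon h_s(x,k)/2$. Condition on $e$ being the first selected pair in the list. By \eqref{eq:budget} the other selected pairs of type $k$ then have expected total cost at most $\varepsilon$. So with probability at least $1/2$ they cost at most $2\varepsilon$, in which case $e\in H$. Thus $H$ meets $E^x_s$ in a pair of type $k$ with probability at least $\varepsilon h_s(x,k)/4$.

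Different types are independent, so $H$ misses $E^x_s$ with probability at most $\exp(-i)\leq 2^{-i}$. Averaging over $x\in W$ shows that a suitable $H$ exists, and it can be found by exhaustive search. This proves the claim.

{\bf Construction.} Uniformly in $i$ we enumerate a class $U_i$ and a set $H^i$ of pairs. Start with $Q:=\twome$ and $\ell:=0$. At stage $s$ enumerate into $U_i$ the clopen set
\[
W_s:=\Big\{x\in Q:\sum_{k\geq\ell}h_s(x,k)\geq 4i/\varepsilon\Big\}.
\]
If $\mu(W_s)>2^{-i}$, call $s$ \emph{active}. In this case add to $H^i$ the set $H$ that the claim gives for $W_s$, remove $W_s$ from $Q$, and set $\ell:=s$.

{\bf Verification.} Different active stages use disjoint sets of types, so the pairs of each type in $H^i$ have total cost at most $3\cdot 4^{-i}$. Hence
\[
\nu(\sigma\mid k):=\sum_{i\,:\,(\sigma,k)\in H^i}2^{i+k-|\sigma|}
\qquad\text{satisfies}\qquad\sum_\sigma\nu(\sigma\mid k)\leq 3 .
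\]
By the coding theorem $K(\sigma\mid k)\leq|\sigma|-k-i+O(1)$ for $(\sigma,k)\in H^i$, with a constant that is independent of $i$. By \eqref{eq:cond} there is $i_0$ such that $z$ belongs to the $\Pi^0_1$ class
\[
P:=\{x:\ E^x\cap H^i=\emptyset\text{ for all }i\geq i_0\}.
\]
Fix $i\geq i_0$. The sets $W_s$ for active $s$ are pairwise disjoint, so there are finitely many active stages. By the claim, the union of these sets meets $P$ in measure at most $2^{-i}$. While $Q$ and $\ell$ are unchanged, $W_s$ increases with $s$. So each $W_s$ is contained in the set of the next active stage, if there is one, and the remaining $W_s$ have a union of measure at most $2^{-i}$. Therefore $\mu(P\cap U_i)\leq 2^{1-i}$.

If $z$ is ever removed from $Q$, then $z\in U_i$. Otherwise $z\in U_i$ by \eqref{eq:diverge} for the final value of $\ell$. So $z\in P\cap\bigcap_{i\geq i_0}U_i$, which contradicts \eqref{eq:FN}.
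\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We start with domination. For $\sigma$ of length $n$ we have $K(\sigma\mid k)\leq n+K(n\mid k)+O(1)$. Since $|T_n|\geq 2^{w_n}$, Lemma \ref{lem:cond} gives
\begin{equation}\label{eq:levels}
\sum_n 2^{-K(n\mid w_n)}<\infty .
\end{equation}
Let $f(k):=\min\{n:w_n\geq k\}$, so $f\leqT z$. Given a Turing functional $\Psi$ and an oracle $x$, define
\[
n_0:=0,\qquad n_{i+1}:=1+n_i+\max_{k\leq n_i}\Psi(x;k)
\]
for as long as these computations converge. Let $G(n,k)$ be the $\Sigma^0_1$ class of the $x$ for which $n$ is one of the first two terms of this sequence that are $\geq k$. Then $\sum_n\mu(G(n,k))\leq 2$, so $\mu(G(n,k))=O(2^{-K(n\mid k)})$. By \eqref{eq:levels} and the Borel--Cantelli lemma, almost every $x$ belongs to $G(n,w_n)$ for only finitely many $n$.

Suppose that $\Psi(x)$ is total and $\Psi(x;k)\geq f(k)$ for some $k\in(n_i,n_{i+1}]$. Then $n:=n_{i+2}\geq f(k)$, so $n_i<k\leq w_n\leq n$ and $x\in G(n,w_n)$. It follows that for almost all $x$, if $\Psi(x)$ is total then $f$ dominates it. As there are countably many $\Psi$, the real $z$ is uniformly almost everywhere dominating. In particular $z$ is high. Almost all reals are random, incomplete and not high, so the statement on negligibility follows.

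It remains to refute $T\leqT\zj$. Let $m_j$ be least with $|T_{m_j}|\leq 2^{m_j-2j}$, and let $F_j$ be the clopen set of reals with a prefix in $T_{m_j}$. Both are computable from $T$. If $T\leqT\zj$, the limit lemma gives computable clopen sets $F_j[s]$ of measure at most $4^{-j}$, equal to $F_j$ for large $s$. Let
\[
R_j(s):=\big(F_j[s],\ \zj_s(j)\big),
\]
and let $\psi_j(k)$ be the least $n\geq k$ with $R_j(n+1)\neq R_j(n)$, if there is one. Whenever $\psi_j(k)=n$, add $2^{j-n}$ to $\nu(\sigma\mid k)$ for each $\sigma$ of length $n$ whose cylinder is contained in $F_j[k]$. Then $\nu$ is lower semicomputable and $\sum_\sigma\nu(\sigma\mid k)\leq 2$. Consider the condition
\begin{equation}\label{eq:caught}
n\geq m_j,\qquad \psi_j(w_n)=n,\qquad F_j[w_n]=F_j .
\end{equation}
It implies that $K(\sigma\mid w_n)\leq n-j+O(1)$ for all $\sigma\in T_n$, so level $n$ contributes at least $2^{j-O(1)}$ to the series in Lemma \ref{lem:cond}. Hence there is $j_0$ such that \eqref{eq:caught} fails for all $j\geq j_0$ and all $n$.

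Given $j\geq j_0$, use $z$ to find $s\geq m_j$ such that $R_j$ is constant on $[w_s,s]$, with first coordinate $F_j$. If $R_j(n+1)\neq R_j(n)$ for some $n\geq s$, the least such $n$ has $w_n\in[w_s,n]$ and satisfies \eqref{eq:caught}. So there is no such $n$, and $\zj(j)=\zj_s(j)$. This gives $z\geqT\zj$, a contradiction.
\end{proof}

\begin{rem}
The additional random bits $x$ in Theorem \ref{thm:main}(ii) cannot be omitted. Let $g$ be computable with $\Omega_g<\infty$, and let $T$ be a tree with gap $g$ that is computed by an incomplete random. Then $T$ has gap $K$. It is also null, since otherwise $n-w_n$ is eventually constant and $K(n,w_n)\leq g(w_n)+O(1)$, contrary to \eqref{eq:key}. So $T\not\leqT\zj$ by Theorem \ref{thm:K}. However, by \cite{DM} and (a), there is a random $y<_T\zj$ which is not Oberwolfach random. This $y$ computes no tree with gap $g$.
\end{rem}

\section{Conclusion}

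We have shown that the deficiency forced by the width of a tree is governed by the convergence of a single series. For computable gaps this yields three cases, and the boundary between the gaps that are available to all randoms and those that require the halting problem lies at $K$ itself. For null trees, the bound proposed in \cite{BZ} holds for almost all oracles, but not for all incomplete random ones.

On the boundary, Theorem \ref{thm:main}(ii) identifies the random oracles that produce the trees with the help of additional random bits. We do not have a characterization of those that do so unaided. For gap $K$ the following also remains open.

{\em Question.} Can an Oberwolfach random real compute a null tree with gap $K$?

By Theorem \ref{thm:K}, such a real would have to be uniformly almost everywhere dominating.

\begin{thebibliography}{99}

\bibitem{BW} G.~Barmpalias and W.~Wang. Pathwise-randomness and models of second-order arithmetic. \emph{Inform.\ and Comput.} 299:105181, 2024.

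\bibitem{BZ} G.~Barmpalias and X.~Zhang. Dimensionality and randomness. arXiv:2405.06961, 2024.

\bibitem{BD} L.~Bienvenu and R.~Downey. Kolmogorov complexity and Solovay functions. In \emph{STACS 2009}. arXiv:0902.1041.

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies and D.~Turetsky. Coherent randomness tests and computing the $K$-trivial sets. \emph{J.\ Eur.\ Math.\ Soc.} 18:773--812, 2016.

\bibitem{BP} L.~Bienvenu and C.~P.~Porter. Deep $\Pi^0_1$ classes. \emph{Bull.\ Symb.\ Log.} 22:249--286, 2016.

\bibitem{DM} A.~R.~Day and J.~S.~Miller. Density, forcing, and the covering problem. \emph{Math.\ Res.\ Lett.} 22:719--727, 2015.

\bibitem{DS} N.~Dobrinen and S.~G.~Simpson. Almost everywhere domination. \emph{J.\ Symb.\ Log.} 69:914--922, 2004.

\bibitem{DH} R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{Ep} S.~Epstein. All sampling methods produce outliers. \emph{IEEE Trans.\ Inform.\ Theory} 67:7568--7578, 2021.

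\bibitem{Ep2} S.~Epstein. On the existence of anomalies. arXiv:2302.05972, 2023.

\bibitem{EL} S.~Epstein and L.~A.~Levin. On sets of high complexity strings. arXiv:1107.1458, 2011.

\bibitem{FMN} S.~Figueira, J.~S.~Miller and A.~Nies. Indifferent sets. \emph{J.\ Logic Comput.} 19:425--443, 2009.

\bibitem{FN} J.~N.~Y.~Franklin and K.~M.~Ng. Difference randomness. \emph{Proc.\ Amer.\ Math.\ Soc.} 139:345--360, 2011.

\bibitem{HJS} D.~Hirschfeldt, C.~Jockusch and P.~Schupp. Coarse computability, the density metric, Hausdorff distances between Turing degrees, perfect trees, and reverse mathematics. \emph{J.\ Math.\ Log.} 24, 2024.

\bibitem{KS} A.~Ku\v{c}era and T.~Slaman. Randomness and recursive enumerability. \emph{SIAM J.\ Comput.} 31:199--211, 2001.

\bibitem{Nies} A.~Nies. Calculus of cost functions. In \emph{The Incomputable}, Springer, 2017.

\end{thebibliography}
\end{document}
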